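\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}

\title{A short proof of the limit theorem for Turyn polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficients of a Turyn polynomial are the Legendre symbols modulo a prime $p$, read cyclically from some starting point.
Mossinghoff, building on work of Klurman, Lamzouri, and Munsch, showed that a random series describes the values of these polynomials on the unit circle as $p\to\infty$, and determined their asymptotic $L_q$ norms and Mahler measure.
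We give a short proof of this theorem and of its counterpart for the associated polynomials with $\pm1$ coefficients.
On each arc between consecutive $p$th roots of unity we regard the polynomial as an entire function.
One mean-square estimate, together with Weil's bound, gives the limit law and the $L_q$ norms.
The value at an endpoint of the arc is a Gauss sum, and so Harnack's inequality controls the logarithm.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Write $e(z)=e^{2\pi iz}$.
The \textit{$L_q$ norm} (for $q>0$) and the \textit{Mahler measure} of a nonzero polynomial $f\in\mathbb{C}[x]$ are
\[
\norm{f}_q=\left(\int_0^1\abs{f(e(u))}^q du\right)^{1/q},
\qquad
M(f)=\exp\left(\int_0^1\log\abs{f(e(u))}\,du\right).
\]
One always has $M(f)\leq\norm{f}_2$.
\textit{Mahler's problem}, which goes back to a paper of 1963 \cite{Mahler63} (see also \cite{Borwein02}), concerns how close to equality one can come with a \textit{Littlewood polynomial} of large degree, that is, one whose coefficients are all $\pm1$.
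Choi and Erd\'elyi \cite{CE14} showed that the average of $M(f)/\norm{f}_2$ over these polynomials tends to $0.749\ldots$ as the degree grows, and Erd\'elyi \cite{Erdelyi20} obtained the limit $0.857\ldots$ for the Rudin--Shapiro polynomials.

Larger values come from the Legendre symbol $\chi$ modulo an odd prime $p$.
For an integer $t$, the \textit{Turyn polynomial} with shift $t$ is
\[
F_{p,t}(x)=\sum_{n=0}^{p-1}\chi(n+t)x^n,
\]
and $F_{p,0}$ is the \textit{Fekete polynomial}.
H{\o}holdt and Jensen \cite{HJ88} found the asymptotic $L_4$ norm of $F_{p,t}$ in 1988, and in 2017 G\"unther and Schmidt \cite{GS17} treated every even integer $q$.
In 2023, Klurman, Lamzouri, and Munsch \cite{KLM23} proved that the restriction of a Fekete polynomial to a random arc of length $2\pi/p$, suitably normalized, converges in law to an explicit random series.
This led them to asymptotic formulas for the Mahler measure and all the $L_q$ norms.
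Mossinghoff \cite{Mos24} extended these results to arbitrary shifts, and to the Littlewood polynomials formed by replacing the zero coefficient of $F_{p,t}$ by $\pm1$.
His computations indicate that $M(F_{p,t})/\sqrt p$ tends to about $0.951$ when $t/p\to1/4$.
Bober, Klurman, and Shala \cite{BKS25} then developed the method for incomplete character sums and reached about $0.954$.
A recent preprint \cite{OpenAI26} announces ultraflat Littlewood polynomials, for which the ratio in Mahler's problem tends to~$1$.

In this article we give a short proof of Mossinghoff's theorem, which contains the case of the Fekete polynomials.
(The decimal values above are numerical estimates of the limits. They are not part of the theorem, and we do not revisit them.)
The proofs in \cite{BKS25,KLM23,Mos24} have two substantial stages.
Convergence in law is obtained by computing mixed moments of all orders and verifying Kolmogorov's tightness criterion.
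The singularity of the logarithm is then controlled through derivatives.
In \cite{KLM23,Mos24}, a case analysis shows that the first or second derivative of an auxiliary function stays away from $0$.
In \cite{BKS25}, one proves a general estimate for the small values of functions satisfying a differential inequality, and constructs a differential operator to which it applies.

We avoid both stages by allowing the parameter along the arc to be complex.
Cauchy's formula then turns a pointwise mean-square bound for the tail of an interpolation series into a uniform one.
This reduces the limit law to counting sign patterns of fixed length, and it also bounds the large values.
For the small values, we observe that a function which is not too large on a disk, and not small at its center, has a logarithm of bounded mean square on a segment through the center.
A Gauss sum provides the value at the center.

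Several of the ingredients are borrowed.
The limiting process is that of \cite{KLM23,Mos24}.
Interpolating at the roots of unity, truncating in mean square, and counting sign patterns with Weil's bound is the method that Conrey, Granville, Poonen, and Soundararajan \cite[Lemma~3 and Proposition~4]{CGPS00} applied to the zeros of Fekete polynomials.
A truncation step with Lipschitz test functions also appears in \cite{BKS25}.
Iggidr \cite{Iggidr26} uses the same splitting, with high moments, to obtain far sharper bounds on large values than we need.
Erd\'elyi and Lubinsky \cite{EL07} combined the modulus of Gauss sums with subharmonic methods to bound $M(F_{p,0})$ from below.
Finally, Lemma~\ref{lemLog} is a variant of the classical minimum modulus estimates for analytic functions \cite[Lecture~11]{Levin96}.
Our contribution is to show that these tools suffice for the whole theorem, and in particular that the last one removes the difficulty with the logarithm.

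Section~\ref{secProperties} contains the interpolation formula and the truncation estimate.
The theorem and its corollary on Littlewood polynomials are stated in Section~\ref{secResults}, and proved in Sections~\ref{secProofThm} and~\ref{secProofCor}.
Section~\ref{secGeneral} comments on polynomials of other lengths.

\section{Properties of Turyn polynomials}\label{secProperties}

Throughout, $p\geq5$ is prime and $\zeta_p=e(1/p)$.
Implied constants are absolute unless a subscript shows otherwise.
We use the classical facts that the Gauss sum $\tau=\sum_{n=0}^{p-1}\chi(n)\zeta_p^n$ has modulus $\sqrt p$, and that for all integers $k$, $j$, and $j'$,
\begin{equation}\label{eqnGauss}
\sum_{n=0}^{p-1}\chi(n)\zeta_p^{nk}=\chi(k)\tau,
\qquad
\sum_{n=0}^{p-1}\chi(n-j)\chi(n-j')=
\begin{cases}
p-1,&j\equiv j'\bmod p,\\
-1,&\text{otherwise.}
\end{cases}
\end{equation}
The first identity gives $F_{p,t}(\zeta_p^k)=\zeta_p^{-kt}\chi(k)\tau$.
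Following \cite{Mos24}, but with a complex variable $z$, we set
\begin{equation}\label{eqnG}
G_{p,t}(k,z):=\zeta_p^{(k-1)t}\,\frac{F_{p,t}(e((k+z)/p))}{F_{p,t}(\zeta_p)}
=\frac{\zeta_p^{kt}}{\tau}\,F_{p,t}\!\left(e\Bigl(\frac{k+z}{p}\Bigr)\right).
\end{equation}
This is an entire function of $z$.
We choose $k$ uniformly at random from $\{0,\ldots,p-1\}$, and write $G_{p,t}$ for the random function $G_{p,t}(k,\cdot)$.
Let
\[
D_p(z):=\frac1p\sum_{n=0}^{p-1}e(nz/p).
\]

\begin{lemma}\label{lemInterp}
For every $k$ we have
\begin{equation}\label{eqnEnds}
\max\{\abs{G_{p,t}(k,0)},\abs{G_{p,t}(k,1)}\}=1
\end{equation}
and
\begin{equation}\label{eqnInterp}
G_{p,t}(k,z)=\sum_{\abs{j}<p/2}\chi(k-j)\zeta_p^{jt}D_p(j+z).
\end{equation}
\end{lemma}

\begin{proof}
The two moduli in \eqref{eqnEnds} are $\abs{\chi(k)}$ and $\abs{\chi(k+1)}$, and at most one of them is $0$.
Next, discrete Fourier inversion expresses the coefficients of $F_{p,t}$ as
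\[
\chi(n+t)=\frac1p\sum_{\ell\bmod p}F_{p,t}(\zeta_p^\ell)\zeta_p^{-\ell n}
=\frac{\tau}{p}\sum_{\ell\bmod p}\chi(\ell)\zeta_p^{-\ell(n+t)}.
\]
Inserting this in \eqref{eqnG} and putting $j=k-\ell$ gives \eqref{eqnInterp}.
\end{proof}

Let $\Delta$ be the disk $\abs{z}\leq7$, and put $\norm{f}_\Delta=\max_{z\in\Delta}\abs{f(z)}$.
If $f$ is entire, then Cauchy's formula on the circle $\abs{z}=8$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eqnCauchy}
\norm{f}_\Delta^2\leq64\int_0^1\abs{f(8e(u))}^2du.
\end{equation}
For an integer $J\geq1$, let $G_{p,t}^J$ be the part of the sum \eqref{eqnInterp} where $\abs{j}\leq J$.

\begin{lemma}\label{lemTrunc}
For all $p$, $t$, and $J$, we have
\[
\norm{G_{p,t}^J}_\Delta\ll\log(2J)
\qquad\text{and}\qquad
\E\norm{G_{p,t}-G_{p,t}^J}_\Delta^2\ll\frac1J.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqnKernel}
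\abs{D_p(j+z)}\ll\frac{1}{1+\abs{j}}
\qquad(\abs{z}\leq8,\ \abs{j}<p/2).
\end{equation}
The sequence $e(nz/p)$, $0\leq n<p$, is bounded and has bounded total variation.
This settles the case $j=0$.
For $j\neq0$, the partial sums of $\sum_n\zeta_p^{nj}$ are at most $1/\abs{\sin(\pi j/p)}\leq p/(2\abs{j})$ in modulus, and \eqref{eqnKernel} follows by partial summation.
Summing over $\abs{j}\leq J$ gives the first assertion.

By the second identity in \eqref{eqnGauss}, any complex numbers $b_j$ with $\abs{j}<p/2$ satisfy
\[
\E\,\Bigl\lvert\sum_j b_j\chi(k-j)\Bigr\rvert^2
=\sum_j\abs{b_j}^2-\frac1p\Bigl\lvert\sum_jb_j\Bigr\rvert^2
\leq\sum_j\abs{b_j}^2.
\]
Hence $\E\lvert G_{p,t}(k,z)-G_{p,t}^J(k,z)\rvert^2\ll\sum_{\abs{j}>J}j^{-2}\ll1/J$ at each point with $\abs{z}=8$.
Now apply \eqref{eqnCauchy}.
\end{proof}

\section{Mahler measure and $L_q$ norms}\label{secResults}

\subsection{Turyn polynomials}
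The functions $D_p$ are Riemann sums, and they converge uniformly on compact sets to
\[
D(z):=\int_0^1e(uz)\,du=\frac{e(z)-1}{2\pi iz}.
\]
The limiting form of \eqref{eqnInterp} is the random series
\begin{equation}\label{eqnProcess}
G_{\X,\alpha}(z):=\sum_{j\in\mathbb{Z}}\X(j)e(\alpha j)D(j+z)
=\sum_{j\in\mathbb{Z}}\frac{e(\alpha j)(e(z)-1)}{2\pi i(j+z)}\,\X(j),
\end{equation}
where the $\X(j)$ are independent and uniformly distributed on $\{-1,1\}$.
Lemma~\ref{lemProcess} shows that its restriction to $[0,1]$ is a random element of $C[0,1]$.

The following statement is \cite[Theorem~3.1]{Mos24}, where $t$ is taken to be the integer nearest $\alpha p$.

\begin{theorem}\label{thmMain}
Let $\alpha\in[0,1]$, and let $t=t(p)$ be integers such that $t/p\to\alpha$ as $p\to\infty$ through the primes.
\begin{enumerate}[label=(\roman*)]
\item\label{partLaw}
For every bounded continuous $\varphi:C[0,1]\to\mathbb{C}$,
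\[
\lim_{p\to\infty}\frac1p\sum_{k=0}^{p-1}\varphi(G_{p,t}(k,\cdot))=\E\,\varphi(G_{\X,\alpha}).
\]
\item\label{partLq}
For every $q>0$,
\[
\lim_{p\to\infty}\frac{\norm{F_{p,t}}_q}{\sqrt p}
=\kappa_q(\alpha):=\left(\int_0^1\E\abs{G_{\X,\alpha}(x)}^qdx\right)^{1/q}.
\]
\item\label{partMeasure}
We have
\[
\lim_{p\to\infty}\frac{M(F_{p,t})}{\sqrt p}
=\kappa_0(\alpha):=\exp\left(\int_0^1\E\log\abs{G_{\X,\alpha}(x)}\,dx\right).
\]
\end{enumerate}
The integrals in \ref{partLq} and \ref{partMeasure} converge absolutely.
\end{theorem}

\subsection{Companion Littlewood polynomials}
Let $m$ be the integer with $0\leq m<p$ and $m\equiv-t\bmod p$, so that the zero coefficient of $F_{p,t}$ is that of $x^m$.
Then
\[
F_{p,t}^\pm(x):=F_{p,t}(x)\pm x^m
\]
are Littlewood polynomials.
Define $G_{p,t}^\pm$ by the last expression in \eqref{eqnG}, with $F_{p,t}^\pm$ in place of $F_{p,t}$.
We also recover \cite[Corollary~3.2]{Mos24}.

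\begin{cor}\label{corMain}
For either choice of sign, all three parts of Theorem~\ref{thmMain} hold for $F_{p,t}^\pm$ and $G_{p,t}^\pm$, with the same limits.
\end{cor}

\section{Proof of Theorem~\ref{thmMain}}\label{secProofThm}

The series \eqref{eqnProcess} can be truncated in the same way as \eqref{eqnInterp}.
Let $G_{\X,\alpha}^J$ be its partial sum over $\abs{j}\leq J$.

\begin{lemma}\label{lemProcess}
Almost surely $G_{\X,\alpha}^J$ converges uniformly on $\Delta$, and the limit satisfies
$\E\lVert G_{\X,\alpha}-G_{\X,\alpha}^J\rVert_\Delta^2\ll1/J$.
\end{lemma}

\begin{proof}
Letting $p\to\infty$ in \eqref{eqnKernel} gives $\abs{D(j+z)}\ll1/(1+\abs{j})$ for $\abs{z}\leq8$.
The $\X(j)$ are orthonormal, so \eqref{eqnCauchy} yields $\E\lVert G_{\X,\alpha}^K-G_{\X,\alpha}^J\rVert_\Delta^2\ll1/J$ for $K>J$.
Thus the partial sums converge in mean square in $C(\Delta)$, with the stated bound.
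The bound is summable over $J=n^2$, and the terms with $n^2<\abs{j}\leq(n+1)^2$ have total norm $O(1/n)$.
Hence the convergence is also almost sure.
\end{proof}

\subsection{Proof of Part~\ref{partLaw}}
By the portmanteau theorem \cite[Theorem~11.3.3]{Dudley02}, it suffices to consider bounded Lipschitz functions $\varphi$.
Lemmas~\ref{lemTrunc} and~\ref{lemProcess} then give
\begin{equation}\label{eqnCompare}
\abs{\E\,\varphi(G_{p,t})-\E\,\varphi(G_{\X,\alpha})}
\leq\abs{\E\,\varphi(G_{p,t}^J)-\E\,\varphi(G_{\X,\alpha}^J)}+O_\varphi(J^{-1/2}).
\end{equation}

Fix $J$, and suppose $p>2J$.
Weil's bound \cite[Theorem~11.23]{IK04} states that $\lvert\sum_{k\bmod p}\chi(P(k))\rvert\leq(d-1)\sqrt p$ when $P\in\mathbb{F}_p[x]$ is a product of $d\geq1$ distinct monic linear factors.
For any signs $\delta_{-J},\ldots,\delta_J$, expanding the product below therefore gives
\begin{align*}
\Prob\bigl(\chi(k-j)=\delta_j\text{ for all }\abs{j}\leq J\bigr)
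&=\E\prod_{\abs{j}\leq J}\frac{1+\delta_j\chi(k-j)}{2}+O\Bigl(\frac Jp\Bigr)\\
&=2^{-2J-1}+O_J(p^{-1/2}).
\end{align*}
On this event $G_{p,t}^J(k,x)=\sum_{\abs{j}\leq J}\delta_j\zeta_p^{jt}D_p(j+x)$, which tends to $\sum_{\abs{j}\leq J}\delta_je(\alpha j)D(j+x)$ uniformly on $[0,1]$.
Summing over the $2^{2J+1}$ choices of signs, we see that the first term on the right of \eqref{eqnCompare} tends to $0$ as $p\to\infty$.
Since $J$ is arbitrary, part~\ref{partLaw} follows.

\subsection{Proof of Part~\ref{partLq}}
The functionals in the remaining two parts are unbounded, so we need a criterion for passing to the limit.

\begin{lemma}\label{lemLimit}
Let $\psi(y)=y^q$ with $q>0$, or $\psi(y)=\log y$.
Suppose that
\begin{equation}\label{eqnUI}
A:=\sup_p\,\E\int_0^1\psi(\abs{G_{p,t}(k,x)})^2\,dx<\infty.
\end{equation}
Then
\[
\lim_{p\to\infty}\int_0^1\psi\left(\frac{\abs{F_{p,t}(e(u))}}{\sqrt p}\right)du
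=\E\int_0^1\psi(\abs{G_{\X,\alpha}(x)})\,dx,
\]
and the right side converges absolutely.
\end{lemma}

\begin{proof}
Writing $u=(k+x)/p$ shows that the integral on the left equals $\E\int_0^1\psi(\abs{G_{p,t}(k,x)})\,dx$.
For $T>0$, the function $\psi_T=\max\{-T,\min\{\psi,T\}\}$ is bounded and continuous on $[0,\infty)$.
So part~\ref{partLaw} applies to $f\mapsto\int_0^1\psi_T(\abs{f})$ and to $f\mapsto\int_0^1\psi_T(\abs{f})^2$.
Using the second functional and letting $T\to\infty$, we obtain $\E\int_0^1\psi(\abs{G_{\X,\alpha}})^2\leq A$ by monotone convergence.
As $\abs{\psi-\psi_T}\leq\psi^2/T$, replacing $\psi$ by $\psi_T$ changes the expected integrals for $G_{p,t}$ and $G_{\X,\alpha}$ by at most $A/T$ each.
Now let $p\to\infty$ in the first functional, and then let $T\to\infty$.
\end{proof}

Take $J=2^n$ in Lemma~\ref{lemTrunc}, with $n\geq1$.
There is an absolute constant $C$ such that $\lVert G_{p,t}^J\rVert_\Delta\leq Cn$, so Chebyshev's inequality gives
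\[
\Prob\bigl(\norm{G_{p,t}}_\Delta>Cn+1\bigr)
\leq\Prob\bigl(\lVert G_{p,t}-G_{p,t}^J\rVert_\Delta>1\bigr)\ll2^{-n}.
\]
Consequently
\begin{equation}\label{eqnMoments}
\E\norm{G_{p,t}}_\Delta^r\ll_r1\qquad\text{for every }r>0.
\end{equation}
The case $r=2q$ gives \eqref{eqnUI} for $\psi(y)=y^q$, and this proves part~\ref{partLq}.

\subsection{Proof of Part~\ref{partMeasure}}
The small values are controlled by the next lemma, which involves no arithmetic.

\begin{lemma}\label{lemLog}
If $f$ is entire and $\max\{\abs{f(0)},\abs{f(1)}\}\geq1/2$, then
\[
\int_0^1\log^2\abs{f(x)}\,dx\ll\log^2(4\norm{f}_\Delta).
\]
\end{lemma}

\begin{proof}
Choose $x_0\in\{0,1\}$ with $\abs{f(x_0)}\geq1/2$, and put $h(z)=2f(x_0+z)$ and $B=2\norm{f}_\Delta$.
Then $\abs{h(0)}\geq1$, and $\abs{h(z)}\leq B$ for $\abs{z}\leq6$.
It suffices to show that $\log\abs{h}$ has norm $O(\log B)$ in $L^2[-1,1]$.

Let $a_1,\ldots,a_N$ be the zeros of $h$ in $\abs{z}<2$, listed with multiplicity, and write
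\[
h(z)=g(z)\prod_{i=1}^N\left(1-\frac{z}{a_i}\right).
\]
Each factor in the product has modulus at least $2$ on $\abs{z}=6$, so $\abs{g}\leq2^{-N}B$ on $\abs{z}\leq6$ by the maximum principle.
Since $\abs{g(0)}\geq1$, we get $N\leq\log B/\log2$.
Moreover, $\log(B/\abs{g})$ is harmonic and nonnegative on $\abs{z}<2$, and is at most $\log B$ at the origin.
By Harnack's inequality it is at most $3\log B$ on $\abs{z}\leq1$.
Thus, for $-1\leq x\leq1$,
\[
-2\log B+\sum_{i=1}^N\log\frac{\abs{x-a_i}}{2}\leq\log\abs{h(x)}\leq\log B.
\]
Each term of the sum has norm $O(1)$ in $L^2[-1,1]$, because $\abs{x-\operatorname{Re}a_i}\leq\abs{x-a_i}\leq3$.
By the triangle inequality, the norm of $\log\abs{h}$ is $O(\log B+N)=O(\log B)$.
\end{proof}

By \eqref{eqnEnds}, the lemma applies to $G_{p,t}(k,\cdot)$ for every $k$.
Since $\log^2(4y)\ll y$ for $y\geq1/2$, we conclude from \eqref{eqnMoments} that
\[
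\E\int_0^1\log^2\abs{G_{p,t}(k,x)}\,dx\ll\E\norm{G_{p,t}}_\Delta\ll1.
\]
This is \eqref{eqnUI} for $\psi(y)=\log y$, and Lemma~\ref{lemLimit} gives part~\ref{partMeasure}.
\qed

\section{Proof of Corollary~\ref{corMain}}\label{secProofCor}

Since $p\mid m+t$, we have
\[
G_{p,t}^\pm(k,z)-G_{p,t}(k,z)=\pm\frac{e(mz/p)}{\tau}.
\]
This difference is $O(p^{-1/2})$ on $\Delta$.
So part~\ref{partLaw} holds for $G_{p,t}^\pm$, as one sees by testing against bounded Lipschitz functions, and \eqref{eqnMoments} holds for $G_{p,t}^\pm$ too.
On the real line the difference has modulus $p^{-1/2}<1/2$, so \eqref{eqnEnds} shows that every $G_{p,t}^\pm(k,\cdot)$ satisfies the hypothesis of Lemma~\ref{lemLog}.
Parts~\ref{partLq} and~\ref{partMeasure} were deduced from these three facts alone, so they hold for $F_{p,t}^\pm$ as well.
\qed

\section{Generalized Turyn polynomials}\label{secGeneral}

One may also truncate or periodically extend the coefficient sequence, and study $\sum_{n=0}^{d}\chi(n+t)x^n$ with $d$ proportional to $p$.
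Formula \eqref{eqnInterp} remains valid if the sum defining $D_p$ runs over $0\leq n\leq d$.
However, the values at the $p$th roots of unity need no longer be Gauss sums, so \eqref{eqnEnds} is lost.
To apply Lemma~\ref{lemLog} one would need another lower bound at some point of each arc.
We do not pursue this here, and refer to \cite{BKS25} for the Mahler measure of such polynomials.

\end{document}
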